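\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label={\rm(\roman*)}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sthree}{\mathbb{S}_3}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bO}{\mathbf{O}}
\newcommand{\Spin}{\mathbf{Spin}}\newcommand{\PGO}{\mathbf{PGO}}
\newcommand{\bAut}{\mathbf{Aut}}
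\newcommand{\Cl}{\mathcal{C}\hspace{-0.3ex}\ell}
\newcommand{\fTrip}{\mathfrak{Trip}}
\newcommand{\fTriAlg}{\mathfrak{TriAlg}}
\newcommand{\fG}{\mathfrak{G}}\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Dsc}{\mathfrak{D}_4^{\mathrm{sc}}}
\newcommand{\Dad}{\mathfrak{D}_4^{\mathrm{ad}}}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Trd}{Trd}

\title{Triality over Schemes via Embedded Spin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We give a short proof of Ruether's theorem that, over
any base scheme, $\cT\mapsto\Spin_\cT$ and $\cT\mapsto\PGO^+_\cT$ are
equivalences from trialitarian algebras to simply connected and to adjoint
groups of type $D_4$. We replace the Clifford isomorphism of a trialitarian
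algebra by its graph, a copy of the spin group inside the units of the
underlying algebra. This loses no information, turns triality into a
permutation of coordinates, and reduces the theorem to the fact that $\PGO_8$
has index three in $\bAut(\Spin_8)$. The split case comes from representations
over $\QQ$ by rescaling a lattice. Neither composition algebras nor tables of
Chevalley generators are needed.
\medskip

\noindent{\bf Keywords: Triality, $D_4$, Quadratic Pairs, Clifford Algebras,
Trialitarian Algebras}
\medskip

\noindent{\em MSC 2020: Primary 20G35, Secondary 11E57 11E88 16H05.}
\bigskip

\section*{Introduction}

The outer automorphisms of $\Spin_8$ permute its vector representation and its
two half-spin representations. For this reason a general group of type $D_4$ is
described by an algebra of degree $8$ over a cubic extension of the base, with
some extra structure. Over fields of characteristic not $2$ these are the
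trialitarian algebras of \cite[\S\S42--44]{KMRT}, whose theory rests on
symmetric composition algebras. Dolphin and Qu\'eguiner-Mathieu \cite{DQ21}
extended trialitarian triples to characteristic $2$, and Barry and Tignol
\cite{BT23} constructed the cyclic shift of such triples explicitly over any
field, using compositions of quadratic spaces. Ruether \cite{Rue24} obtained the
full classification over an arbitrary scheme by computing with Chevalley
generators.

We reprove the three theorems of \cite{Rue24}, with the same definitions and in
the same generality, without using any result of that paper. The base $S$ is any
scheme, and $2$ need not be invertible. A \emph{quadratic triple} is an Azumaya
algebra of degree $8$ with an orthogonal involution and a semi-trace. Its
Clifford algebra carries a canonical involution and semi-trace
\cite{DQ21,Rue23}. Let $\cM$ be the split quadratic triple and let
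$\chi\colon\Spin_8\to\bO_8^+$ be the vector representation.

\begin{thmx}\label{thmA}
In suitable integral bases, the action of $\Cl(\cM)$ on the two half-spin
modules is an isomorphism $\Psi\colon\Cl(\cM)\iso\cM\times\cM$ which preserves
involutions and semi-traces and satisfies
\[
\Psi(g)=\big(\chi(\theta g),\chi(\theta^2g)\big)\qquad(g\in\Spin_8),
\]
where $\theta$ is an outer automorphism of order three. Thus $\Psi$ maps
$\Spin_8$ into $\bO_8^+\times\bO_8^+$ and induces the homomorphism
$\PGO_8^+\to\PGO_8^+\times\PGO_8^+$, $x\mapsto(\theta x,\theta^2x)$.
\end{thmx}

A \emph{trialitarian triple} $(\cA,\cB,\cC,\alpha)$ consists of three quadratic
triples and an isomorphism $\alpha\colon\Cl(\cA)\iso\cB\times\cC$ preserving
involutions and semi-traces. These form a stack $\fTrip$. We write $\sw$ for the
exchange of two factors.

\begin{thmx}\label{thmB}
$\fTrip$ is a gerbe, equivalent to that of $\PGO_8^+$--torsors. It has
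endomorphisms
\[
\Theta^+(\cA,\cB,\cC,\alpha)=(\cB,\cC,\cA,\alpha^+),\qquad
\Theta(\cA,\cB,\cC,\alpha)=(\cA,\cC,\cB,\sw\circ\alpha),
\]
which permute the components of a morphism in the same way as the algebras, and
for which $(\Theta^+)^3=\Theta^2=\Id$ and $\Theta^+\Theta=\Theta(\Theta^+)^2$.
\end{thmx}

The functor $\Theta^+$ enters the definition of the stack $\fTriAlg$ of
trialitarian algebras. We show that there is only one functor of this shape, so
that our $\fTriAlg$ is exactly the stack of \cite{Rue24}. The main theorem
compares it with the gerbes $\Dsc$ and $\Dad$ of simply connected and of adjoint
groups of type $D_4$.

\begin{thmx}\label{thmC}
$\fTriAlg$ is a gerbe, equivalent to that of $\PGO_8^+\rtimes\Sthree$--torsors.
For each trialitarian algebra $\cT$ there is a canonical surjection
$\Spin_\cT\to\PGO^+_\cT$ whose kernel is the center. With $\PGO^+_\cT$ thus
identified with the quotient of $\Spin_\cT$ by its center, the triangle
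\[
\begin{tikzcd}[row sep=1ex,column sep=12ex]
 & \Dsc \ar[dd,"\bG\mapsto\bG/Z(\bG)"] \\
\fTriAlg \ar[ur,"\cT\mapsto\Spin_\cT"] \ar[dr,swap,"\cT\mapsto\PGO^+_\cT"] & \\
 & \Dad
\end{tikzcd}
\]
commutes, and all three arrows are equivalences of gerbes.
\end{thmx}

The idea of the proof is to replace $\alpha$ by its \emph{graph}
\[
\{(\chi(g),\alpha(g))\mid g\in\Spin_\cA\}
\subset\cA^\times\times\cB^\times\times\cC^\times .
\]
The graph determines $\alpha$, because the spin group generates the Clifford
algebra. In the split case it is
$\bG_0=\{(\chi g,\chi\theta g,\chi\theta^2g)\}$, which is stable under cyclic
shifts. So $\Theta^+$ and $\Theta$ can be defined by permuting coordinates, and
their relations need no verification. The axiom of a trialitarian algebra then
says that its three local graphs are one and the same subgroup, and this
subgroup is $\Spin_\cT$. Finally, each automorphism of $\bG_0$ extends uniquely
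to $\cM^3$, because $1,\theta,\theta^2$ represent the cosets of $\PGO_8$ in
$\bAut(\Spin_8)$.

Beyond the basic theory of Clifford algebras and spin groups, we use the
description of $\bAut(\Spin_8)$ in \cite{SGA3}, as \cite{Rue24} does, and
highest weights over $\QQ$. We do not need the two tables of $24$ root elements
in \cite{Rue24}, the local generation of the groups by root elements, the
quadratic forms on the half-spin modules, the case by case calculation of the
automorphisms of the split trialitarian algebra, or any calculation in the
center of $\Spin_8$.

Several of the ideas are old. The group $\bG_0$ is the classical group of
related triples, usually defined by an octonion product
\cite[\S3.6]{SV}, \cite[\S35]{KMRT}, \cite[\S3]{AG19}. Over $\mathbb{C}$ it is
standard to read off triality from highest weights \cite[\S20]{FH}, and our
lattice argument is a standard one in integral representation theory. Jacobson
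\cite{Jac} and Allen \cite{All} studied forms of the Lie algebra $D_4$ through
its embedding in a product of three matrix algebras, and Tits \cite{Tits}
attached algebras to representations in general. Lemma~\ref{generation} is a
group analogue of the fact, used in \cite{BT23}, that homomorphisms out of a
Clifford algebra are determined by maps of Lie algebras.
Proposition~\ref{extension} is an instance of the usual embedding of a group in
a wreath product (Frobenius, Krasner--Kaloujnine). Our contribution is to show
that, over any base, the embedded group can replace the Clifford isomorphism
altogether.

Section~\ref{sec_prelim} states the results we quote. Theorem~\ref{thmA} is
proved in Section~\ref{sec_split} and Theorem~\ref{thmB} in
Section~\ref{sec_triples}. Section~\ref{sec_algebras} describes trialitarian
algebras and their automorphisms by means of graphs, and
Section~\ref{sec_groups} deduces Theorem~\ref{thmC}.

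\section{Preliminaries}\label{sec_prelim}

\subsection{Sheaves and Stacks}
All sheaves are on the big fppf site of $S$, with structure sheaf $\cO$, and
``locally'' refers to this topology. The notation $x\in\mathcal{F}$ means a
section over an arbitrary $S$--scheme. Objects defined over $\ZZ$ keep their
names after base change. To describe a stack we give its groupoid over each
$S$--scheme $T$; an arrow over $T'\to T$ is then an isomorphism with the
pullback. We freely use descent for sheaves, their morphisms, and finite
\'etale covers.

A gerbe with an object $x$ over $S$ is equivalent to the gerbe of
$\bAut(x)$--torsors via $y\mapsto\mathbf{Isom}(x,y)$ \cite[III.2.5.1]{Gir}.
This has the following consequence.
\begin{enumerate}
\item[(G)] A morphism of gerbes $F$ is an equivalence if
$\bAut(x)\to\bAut(Fx)$ is an isomorphism for one object $x$ over $S$.
\end{enumerate}

\subsection{Quadratic Triples and Clifford Algebras}\label{prelim_Clifford}
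See \cite[\S\S2.7, 4.2]{CF} for this material. A quadratic triple
$\cA=(\cA,\sigma,f)$ is an Azumaya algebra, here always of degree $8$, with an
orthogonal involution $\sigma$ and a \emph{semi-trace} $f$, that is, a linear
form on the symmetric elements such that $f(a+\sigma(a))=\Trd(a)$. On a product
$\cB\times\cC$ the involution acts componentwise, while traces and semi-traces
are added. Isomorphisms are required to preserve involutions and semi-traces
unless we call them algebra isomorphisms.

An isomorphism $\cB\times\cC\iso\cB'\times\cC'$ acts on the center
$\cO\times\cO$ locally as $\Id$ or $\sw$. It is therefore locally of the form
\begin{equation}\label{eq_product}
\varphi\times\varphi'\quad\text{or}\quad(\varphi\times\varphi')\circ\sw
\end{equation}
for isomorphisms of quadratic triples $\varphi$ and $\varphi'$.

Let $\cV=\cO^8$ have basis $e_{\pm1},\dots,e_{\pm4}$ and quadratic form
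$q=\sum_{i=1}^4x_ix_{-i}$, with polar form $b$. The \emph{split} triple $\cM$ is
$\End(\cV)$ with the involution and semi-trace adjoint to $q$. Every quadratic
triple is locally isomorphic to $\cM$.

The Clifford algebra $\Cl(\cA)$ has a canonical involution $\underline\sigma$
and a canonical semi-trace. All we need to know about the latter is that it is a
semi-trace, compatible with isomorphisms and base change
\cite[Theorem A]{Rue23}. The algebra $\Cl(\cM)$ is the even part of
$\Cl(\cV,q)$, with $\underline\sigma$ reversing products of vectors
\cite[4.2.0.14]{CF}. Let $\cW_1$ and $\cW_2$ be the even and odd parts of the
exterior algebra on $e_1,\dots,e_4$. By \cite[4.2.0.10]{CF} there is a graded
algebra isomorphism $\Cl(\cV,q)\iso\End(\cW_1\oplus\cW_2)$ over $\ZZ$, whose
even part is
\[
\Phi\colon\Cl(\cM)\iso\End(\cW_1)\times\End(\cW_2).
\]

\subsection{Algebraic Groups}
We follow \cite[\S\S4, 8]{CF}. Let $\PGO_8=\bAut(\cM)$, and let $\PGO_8^+$ be
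the kernel of its action on the center $\cO\times\cO$ of $\Cl(\cM)$. The group
\[
\Spin_8=\{g\in\Cl(\cM)\mid g\,\underline\sigma(g)=1,\ g\cV g^{-1}=\cV\}
\]
is the split simply connected group scheme of type $D_4$ over $\ZZ$. Conjugation
on $\cV$ gives $\chi\colon\Spin_8\to\bO_8^+\subset\cM^\times$, and
$g\mapsto\Inn(\chi(g))$ identifies $\PGO_8^+$ with the quotient of $\Spin_8$ by
its center. The components of $\Phi$ restrict to the \emph{half-spin
representations} $r_1,r_2$ of $\Spin_8$.

Twisting gives $\Spin_\cA\subset\Cl(\cA)^\times$ and
$\chi\colon\Spin_\cA\to\bO_\cA^+\subset\cA^\times$ for each quadratic triple
$\cA$. For an isomorphism $\varphi$ of quadratic triples, let $\varphi_*$ be the
restriction of $\Cl(\varphi)$ to spin groups. Locally $\varphi$ is conjugation
by an isometry $h$ of $\cV$, and $\Cl(\varphi)$ comes from the automorphism of
$\Cl(\cV,q)$ extending $h$. Hence
\begin{equation}\label{eq_natural}
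\chi\circ\varphi_*=\varphi\circ\chi,\qquad
\Cl\big(\Inn(\chi(g))\big)=\Inn(g)\quad(g\in\Spin_\cA).
\end{equation}

Put $\Gamma=\bAut(\Spin_8)$ and fix any pinning of $\Spin_8$ over $\ZZ$. We
quote two facts.
\begin{enumerate}
\item[(F1)] $\Gamma=\PGO_8^+\rtimes\Sthree$, where $\PGO_8^+$ is the sheaf of
inner automorphisms and the constant group $\Sthree$ consists of the pinned
automorphisms, one for each permutation of the three ends of the Dynkin diagram.
The natural map $\Gamma\to\bAut(\PGO_8^+)$ is an isomorphism
\cite[XXIV.1.3]{SGA3}.
\item[(F2)] Over a field of characteristic $0$, an irreducible representation of
$\Spin_8$ is determined by its highest weight \cite[II.2]{Jan}. The
representations $\chi,r_1,r_2$ are irreducible, and their highest weights are
the fundamental weights at the three ends of the diagram
\cite[VIII.13.4]{Bou}.
\end{enumerate}

\subsection{\'Etale Covers}\label{prelim_covers}
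Let $p\colon L\to T$ be finite \'etale of degree $3$. An \emph{ordering} of $L$
over a $T$--scheme $T'$ is a triple $(i,j,k)$ of points of $L(T')$ which gives
an isomorphism $T'\sqcup T'\sqcup T'\iso L\times_TT'$. Orderings are represented
by an $\Sthree$--torsor $\Sigma_2(L)\to T$. This is the trialitarian cover of
\cite{Rue24}, where $(i,j,k)$ is recorded as $(i,j)$. It comes with maps
\[
\pi(i,j,k)=i,\qquad\tau(i,j,k)=j,\qquad\rho(i,j,k)=(j,k,i).
\]
For a sheaf $\cE$ on $L$ write $\cE_i=i^*\cE$. An ordering over $T'$ identifies
\begin{equation}\label{eq_fibers}
(p_*\cE)|_{T'}=\cE_i\times\cE_j\times\cE_k,\qquad
(\pi_*\tau^*\cE)_i=\cE_j\times\cE_k,
\end{equation}
the latter because the fiber of $\pi$ over $i$ consists of $(i,j,k)$ and
$(i,k,j)$.

\section{Triality over the Integers}\label{sec_split}

\subsection{The Clifford Isomorphism}
The next lemma is used both to construct $\Psi$ and to recover an isomorphism
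from its graph.

\begin{lem}\label{generation}
The ring $\Cl(\cM)(\ZZ)$ is generated by $\Spin_8(\ZZ)$. Consequently, for any
quadratic triple $\cA$, an $\cO$--algebra homomorphism or anti-homomorphism
defined on $\Cl(\cA)$ is determined by its restriction to the sheaf $\Spin_\cA$.
\end{lem}
\begin{proof}
The ring is generated by the products $e_ie_j$. For $j\ne\pm i$, the element
$g=1+e_ie_j$ lies in $\Spin_8(\ZZ)$, since $\underline\sigma(g)=1-e_ie_j=g^{-1}$
and
\[
gvg^{-1}=v+b(e_j,v)e_i-b(e_i,v)e_j\qquad(v\in\cV).
\]
The remaining products are $e_ie_i=0$ and, for any choice of $j\neq\pm i$,
\[
e_ie_{-i}=e_i(e_je_{-j}+e_{-j}e_j)e_{-i}
=(e_ie_j)(e_{-j}e_{-i})+(e_ie_{-j})(e_je_{-i}).
\]
This proves the first claim. The second is local, so it reduces to $\cA=\cM$.
\end{proof}

By (F1) and (F2), composition with a pinned automorphism of order three permutes
the classes of $\chi,r_1,r_2$ over $\QQ$ cyclically. Let $\theta\in\Gamma(\ZZ)$
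be the one for which $\chi\theta\cong r_1$, and hence $\chi\theta^2\cong r_2$,
over $\QQ$. We also write $\theta$ for the induced automorphism of $\PGO_8^+$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
By base change we may take $S=\operatorname{Spec}\ZZ$. For $i=1,2$ choose a
linear isomorphism $h_i\colon\cV(\QQ)\to\cW_i(\QQ)$ such that, over $\QQ$,
\begin{equation}\label{eq_intertwine}
h_i^{-1}\,r_i(g)\,h_i=\chi(\theta^ig).
\end{equation}
Since $\theta$ is defined over $\ZZ$, the lattice $h_i(\cV(\ZZ))$ is stable
under $r_i(\Spin_8(\ZZ))$. By Lemma~\ref{generation} it is then stable under all
of $\End_\ZZ(\cW_i(\ZZ))$. Applying matrix units shows that it equals
$c\,\cW_i(\ZZ)$ for some $c\in\QQ^\times$. After division by $c$, the map $h_i$
is an isomorphism $\cV\iso\cW_i$ over $\ZZ$, that is, a basis of $\cW_i$. Both
sides of \eqref{eq_intertwine} are now matrices of regular functions on
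$\Spin_8$, which is flat over $\ZZ$, so \eqref{eq_intertwine} holds over $\ZZ$.

Let $\Psi$ be $\Phi$ written in these bases. It is an algebra isomorphism with
the stated values on $\Spin_8$. The anti-homomorphisms
$\Psi\circ\underline\sigma$ and $(\sigma\times\sigma)\circ\Psi$ both send
$g\in\Spin_8$ to $\Psi(g)^{-1}$, so they are equal by Lemma~\ref{generation}.

Next, $\cM\times\cM$ has only one semi-trace over $\ZZ$. Indeed, $\sigma$
permutes the matrix units, so the symmetric elements are spanned over $\cO$ by
integral ones. For such an element $s$, the integer $f(s)$ is determined by
$2f(s)=\Trd(s)$. Hence $\Psi$ preserves semi-traces.

Finally, any $x\in\PGO_8^+$ is locally of the form $\Inn(\chi(g))$, and
\eqref{eq_natural} gives
\begin{equation}\label{eq_adjoint}
\Psi\circ\Cl(x)\circ\Psi^{-1}=\Inn(\Psi(g))=\theta x\times\theta^2x.
\end{equation}
This is the last assertion.
\end{proof}

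\subsection{The Cosets of $\PGO_8$}

\begin{lem}\label{cosets}
\leavevmode
\begin{enumerate}
\item An automorphism $a$ of $\Spin_\cA$ is determined by $\chi\circ a$.
\item The map $\PGO_8\times\ZZ/3\ZZ\to\Gamma$,
$(\varphi,i)\mapsto\varphi_*\theta^i$, is an isomorphism of sheaves of sets.
\item Right multiplication by $a\in\Gamma$ fixes all three cosets
$\PGO_8\,\theta^i$ if and only if $a$ is inner.
\end{enumerate}
\end{lem}
\begin{proof}
(i): We may assume $\cA=\cM$. Then $\chi\circ a$ determines the automorphism of
$\PGO_8^+$ induced by $a$, which determines $a$ by (F1).

(ii) and (iii): By \eqref{eq_natural}, $\varphi\mapsto\varphi_*$ maps $\PGO_8^+$
isomorphically onto the inner automorphisms. The vector $w=e_1+e_{-1}$ satisfies
$w^2=1$ and $wvw=b(v,w)w-v$, so conjugation by $w$ restricts to an isometry of
$\cV$. Let $\varepsilon\in\PGO_8(\ZZ)$ be the class of this isometry, so that
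$\Cl(\varepsilon)=\Inn(w)$. Being odd, $w$ exchanges $\cW_1$ and $\cW_2$. Thus
$\Cl(\varepsilon)$ exchanges the two factors of $\Cl(\cM)$, and $\varepsilon$
generates $\PGO_8/\PGO_8^+\cong\ZZ/2\ZZ$.

For the same reason $r_1\circ\varepsilon_*\cong r_2$, so $\varepsilon_*$ is not
inner over $\overline{\QQ}$, by (F2). As $\operatorname{Spec}\ZZ$ is connected
and $\varepsilon_*^2=1$, the image of $\varepsilon_*$ in $\Sthree$ is a constant
transposition. Hence $\PGO_8$ maps isomorphically onto the preimage in $\Gamma$
of a subgroup of order two of $\Sthree$. The three cosets of this subgroup are
represented by $1,\theta,\theta^2$, and $\Sthree$ permutes them faithfully.
\end{proof}

\section{Trialitarian Triples}\label{sec_triples}

\subsection{The Gerbe}
A morphism $(\cA_0,\cA_1,\cA_2,\alpha)\to(\cA_0',\cA_1',\cA_2',\alpha')$ of
trialitarian triples over $T$ consists of three isomorphisms
$\varphi_i\colon\cA_i\iso\cA_i'$ such that
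\begin{equation}\label{eq_transport}
\alpha'=(\varphi_1\times\varphi_2)\circ\alpha\circ\Cl(\varphi_0)^{-1}.
\end{equation}
All these data satisfy descent, so $\fTrip$ is a stack. Its \emph{split object}
is $t_0=(\cM,\cM,\cM,\Psi)$.

\begin{lem}\label{Trip_gerbe}
Every trialitarian triple is locally isomorphic to $t_0$, and
$x\mapsto(x,\theta x,\theta^2x)$ is an isomorphism $\PGO_8^+\iso\bAut(t_0)$.
\end{lem}
\begin{proof}
Locally choose $\varphi_0\colon\cM\iso\cA_0$. Then
$\alpha\circ\Cl(\varphi_0)\circ\Psi^{-1}$ locally has one of the forms
\eqref{eq_product}. Replacing $\varphi_0$ by $\varphi_0\varepsilon$ if
necessary, we may assume that it is $\varphi_1\times\varphi_2$. This gives the
required isomorphism.

By \eqref{eq_transport}, a section $x\in\PGO_8$ is the first component of an
automorphism of $t_0$ exactly when $\Cl(x)$ preserves both factors of
$\Cl(\cM)$, that is, when $x\in\PGO_8^+$. The other components are then given by
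\eqref{eq_adjoint}.
\end{proof}

\subsection{Graphs}

\begin{defn}
The \emph{graph} of $(\cA_0,\cA_1,\cA_2,\alpha)$ is the image of
\[
(\chi,\alpha)\colon\Spin_{\cA_0}\longrightarrow
\cA_0^\times\times\cA_1^\times\times\cA_2^\times .
\]
\end{defn}

Since $\alpha$ is injective, $(\chi,\alpha)$ is an isomorphism onto the graph.
By Theorem~\ref{thmA}, the graph $\bG_0$ of $t_0$ is parametrized by
\[
\iota\colon\Spin_8\iso\bG_0,\qquad
\iota(g)=\big(\chi(g),\chi(\theta g),\chi(\theta^2g)\big).
\]
Consider quadruples $(\cA_0,\cA_1,\cA_2,\bG)$, where the $\cA_i$ are quadratic
triples and $\bG$ is a subgroup sheaf of $\prod\cA_i^\times$. An isomorphism of
quadruples is a triple of isomorphisms $\varphi_i$ carrying one subgroup onto
the other. Let $\fG$ be the stack of quadruples which are locally isomorphic to
$(\cM,\cM,\cM,\bG_0)$.

\begin{prop}\label{graphs}
Replacing $\alpha$ by its graph is an isomorphism of stacks $\fTrip\to\fG$: it
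is bijective both on objects and on morphisms.
\end{prop}
\begin{proof}
Graphs commute with base change. If $\alpha'$ is defined by
\eqref{eq_transport}, then \eqref{eq_natural} shows that
$\varphi_0\times\varphi_1\times\varphi_2$ carries the graph of $\alpha$ onto the
graph of $\alpha'$. With Lemma~\ref{Trip_gerbe}, this shows that we have a
morphism $\fTrip\to\fG$.

Suppose that $\alpha,\alpha'\colon\Cl(\cA_0)\iso\cA_1\times\cA_2$ have the same
graph. Then $(\chi,\alpha')=(\chi,\alpha)\circ a$ for an automorphism $a$ of
$\Spin_{\cA_0}$. The first coordinate gives $\chi=\chi\circ a$, so $a=\Id$ by
Lemma~\ref{cosets}(i). Hence $\alpha'=\alpha$ by Lemma~\ref{generation}. This is
injectivity on objects.

If isomorphisms $\varphi_i$ carry the graph of some $\alpha$ onto the graph of
some $\alpha'$, then the two sides of \eqref{eq_transport} have the same graph
and so are equal. This is bijectivity on morphisms.

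Finally, an object of $\fG$ is locally the graph of an isomorphism obtained from
$\Psi$ by \eqref{eq_transport}. By injectivity these isomorphisms agree on
overlaps, so they glue to an isomorphism with the given graph.
\end{proof}

\subsection{The Endomorphisms}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The first assertion follows from Lemma~\ref{Trip_gerbe}. The shift of
coordinates $(x_0,x_1,x_2)\mapsto(x_1,x_2,x_0)$ sends $\iota(g)$ to
$\iota(\theta g)$. It therefore fixes $(\cM,\cM,\cM,\bG_0)$ and preserves $\fG$.
Exchanging the last two coordinates sends the graph of $\alpha$ to the graph of
$\sw\circ\alpha$, so it also preserves $\fG$. Thus $\fG$ is stable under all
permutations of the coordinates.

Let $\Theta^+$ and $\Theta$ be the endomorphisms of $\fTrip$ which correspond to
the shift and the exchange under Proposition~\ref{graphs}. The required
equalities hold because they hold for these two permutations.
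\end{proof}

The next proposition shows that $\Theta^+$ is independent of our choices, and
that it is the functor used in \cite{Rue24} to define trialitarian algebras. It
is needed for no other purpose.

\begin{prop}\label{unique}
$\Theta^+$ is the only endomorphism of the stack $\fTrip$ which has the form
$(\cA_0,\cA_1,\cA_2,\alpha)\mapsto(\cA_1,\cA_2,\cA_0,\alpha')$ on objects and
$(\varphi_0,\varphi_1,\varphi_2)\mapsto(\varphi_1,\varphi_2,\varphi_0)$ on
morphisms.
\end{prop}
\begin{proof}
By Lemma~\ref{Trip_gerbe} and \eqref{eq_transport}, such an endomorphism is
determined by its value $(\cM,\cM,\cM,\beta\circ\Psi)$ on $t_0$, where $\beta$
is an automorphism of $\cM\times\cM$. For every $x\in\PGO_8^+$, the triple
$(\theta x,\theta^2x,x)$ is an automorphism both of this object and of $t_0$.
Hence $\beta$ commutes with $\theta^2x\times x$.

Write $\beta$ locally as in \eqref{eq_product}, and note that $\varphi_*$
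induces conjugation by $\varphi$ on $\PGO_8^+$, by \eqref{eq_natural}. If
$\beta=(\varphi\times\varphi')\circ\sw$, then $\varphi x\varphi^{-1}=\theta^2x$
for all $x$. So $\varphi_*=\theta^2$ by (F1), which Lemma~\ref{cosets}(ii)
excludes over any nonempty scheme. Thus $\beta=\varphi\times\varphi'$. Now
$\varphi_*=\varphi'_*=\Id$, and the same lemma gives $\beta=\Id$.
\end{proof}

\section{Trialitarian Algebras}\label{sec_algebras}

\subsection{The Definition}
Let $p\colon L\to T$ be finite \'etale of degree $3$, let $\cE$ be a quadratic
triple over $L$, and let $\alpha\colon\Cl(\cE)\iso\pi_*\tau^*\cE$ be an
isomorphism. By \eqref{eq_fibers}, each ordering gives a trialitarian triple
\[
t_{ijk}=(\cE_i,\cE_j,\cE_k,\alpha_{ijk}),\qquad
\alpha_{ijk}\colon\Cl(\cE_i)\iso\cE_j\times\cE_k .
\]
The $\alpha_{ijk}$ commute with base change and satisfy
$\alpha_{ikj}=\sw\circ\alpha_{ijk}$. Conversely, any family with these two
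properties comes from a unique $\alpha$. This is descent along the double cover
$\pi$, whose deck transformation is $(i,j,k)\mapsto(i,k,j)$.

\begin{defn}[\cite{Rue24}]\label{defn_algebra}
The data $\cT=(L,\cE,\alpha)$ form a \emph{trialitarian algebra} if
$\Theta^+(t_{ijk})=t_{jki}$ for every ordering. An isomorphism
$(L,\cE,\alpha)\to(L',\cE',\alpha')$ is a pair of isomorphisms
$h\colon L\iso L'$ over $T$ and $\psi\colon\cE\iso h^*\cE'$ compatible with
$\alpha$ and $\alpha'$, meaning that each $(\psi_i,\psi_j,\psi_k)$ is a morphism
$t_{ijk}\to t'_{h(i)h(j)h(k)}$.
\end{defn}

In \cite{Rue24}, the map $\alpha_{ijk}$ for the universal ordering over
$\Sigma_2(L)$ is called $\Xi(\alpha)$, and the axiom is written
$\Theta^+(\Xi(\alpha))=\rho^*\Xi(\alpha)$. This is the same condition, since
every ordering is a pullback of the universal one.

\subsection{The Gerbe and Its Automorphisms}
Let $L_0$ be the disjoint union of three copies of $S$, indexed by $\ZZ/3\ZZ$,
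and let $\cE_{L_0}$ be the split quadratic triple on it. Then
$p_*\cE_{L_0}=\cM^3$ contains $\bG_0$. Let $\fH$ be the stack of triples
$(L,\cE,\bG)$, with $\bG$ a subgroup sheaf of $(p_*\cE)^\times$, which are
locally isomorphic to $(L_0,\cE_{L_0},\bG_0)$. Its isomorphisms are the pairs
$(h,\psi)$ carrying one subgroup onto the other. By construction $\fH$ is a
gerbe.

\begin{prop}\label{algebra_graphs}
For each trialitarian algebra $\cT$ there is a unique subgroup
$\bG_\cT\subset(p_*\cE)^\times$ which becomes the graph of $t_{ijk}$ in every
ordering $(i,j,k)$. The map $\cT\mapsto(L,\cE,\bG_\cT)$ is an isomorphism of
stacks $\fTriAlg\to\fH$.
\end{prop}
\begin{proof}
Start with any $(L,\cE,\alpha)$. For an ordering over $T'$, use
\eqref{eq_fibers} to regard the graph of $t_{ijk}$ as a subgroup $\bG_{ijk}$ of
$(p_*\cE)^\times|_{T'}$. We always have $\bG_{ikj}=\bG_{ijk}$. By
Proposition~\ref{graphs} and the construction of $\Theta^+$, the equation
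$\Theta^+(t_{ijk})=t_{jki}$ is equivalent to $\bG_{ijk}=\bG_{jki}$. Two
orderings over $T'$ differ locally by a permutation. So the axiom says exactly
that $\bG_{ijk}$ is independent of the ordering, that is, that it descends along
$\Sigma_2(L)\to T$ to a subgroup $\bG_\cT$. By Lemma~\ref{Trip_gerbe}, the
triple $(L,\cE,\bG_\cT)$ lies in $\fH$.

Conversely, let $(L,\cE,\bG)$ lie in $\fH$. Since $\fG$ is stable under
permutations, $(\cE_i,\cE_j,\cE_k,\bG)$ lies in $\fG$ for every ordering. It is
therefore the graph of a unique $\alpha_{ijk}$. By uniqueness, these maps
commute with base change and satisfy $\alpha_{ikj}=\sw\circ\alpha_{ijk}$. They
thus come from a unique $\alpha$, which satisfies the axiom by the previous
paragraph. This proves bijectivity on objects. Bijectivity on morphisms is
Proposition~\ref{graphs} applied in each ordering.
\end{proof}

\begin{prop}\label{extension}
For every trialitarian algebra $\cT$, the restriction map
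$\bAut(\cT)\to\bAut(\bG_\cT)$ is an isomorphism. The automorphisms of $\cT$
which are trivial on $L$ correspond to the inner automorphisms of $\bG_\cT$.
\end{prop}
\begin{proof}
Both claims are local, so by Proposition~\ref{algebra_graphs} we may work with
$(L_0,\cE_{L_0},\bG_0)$. An automorphism $u$ of the pair $(L_0,\cE_{L_0})$
amounts to a locally constant permutation $s$ of $\ZZ/3\ZZ$ and three sections
$\varphi_i\in\PGO_8$. It acts on $\cM^3$ by
\[
u(x)_i=\varphi_i(x_{s(i)}).
\]
Fix $a\in\Gamma$. Then $u$ preserves $\bG_0$ and induces $a$ on it if and only
if $u\circ\iota=\iota\circ a$, that is,
$\varphi_i\circ\chi\circ\theta^{s(i)}=\chi\circ\theta^i\circ a$ for all $i$. By
\eqref{eq_natural} and Lemma~\ref{cosets}(i), this is equivalent to
\[
(\varphi_i)_*\,\theta^{s(i)}=\theta^ia\qquad(i\in\ZZ/3\ZZ).
\]
By Lemma~\ref{cosets}(ii), each of these equations has exactly one solution
$(\varphi_i,s(i))$. The resulting $s$ is a permutation, because it describes
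right multiplication by $a$ on the cosets $\PGO_8\,\theta^i$. So $a$ has exactly
one preimage $u$. By Lemma~\ref{cosets}(iii), $s$ is trivial if and only if $a$
is inner.
\end{proof}

\section{Groups of Type $D_4$}\label{sec_groups}

The gerbes $\Dsc$ and $\Dad$ consist of the twisted forms of $\Spin_8$ and of
$\PGO_8^+$, respectively.

\begin{defn}[\cite{Rue24}]\label{defn_groups}
Let $\cT=(L,\cE,\alpha)$ be a trialitarian algebra.
\begin{enumerate}
\item $\PGO^+_\cT\subset\bAut(\cT)$ is the subgroup of pairs $(h,\psi)$ with
$h=\Id$.
\item $\Spin_\cT\subset p_*\Spin_\cE$ is the subgroup of sections $g$ such that
\[
\alpha_{ijk}(g_i)=\big(\chi(g_j),\chi(g_k)\big)
\]
for every ordering, after any base change.
\end{enumerate}
An isomorphism $(h,\psi)$ of trialitarian algebras acts on the first group by
conjugation and on the second by $\Cl(\psi)$.
\end{defn}

In \cite{Rue24} the condition in (ii) is written
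$\alpha(g)=\gamma_\cE(\chi(g))$, where $\gamma_\cE$ is locally the map
$(x,y,z)\mapsto((y,z),(z,x),(x,y))$.

\begin{lem}\label{Spin_is_graph}
The map $\chi\colon p_*\Spin_\cE\to(p_*\cE)^\times$ restricts to an isomorphism
$\Spin_\cT\iso\bG_\cT$, natural in $\cT$.
\end{lem}
\begin{proof}
Naturality follows from \eqref{eq_natural}. The rest is local, so let $L$ be
split. For each of its three points $i$, Proposition~\ref{algebra_graphs} gives
an isomorphism
\[
\iota_i=(\chi,\alpha_{ijk})\colon\Spin_{\cE_i}\iso\bG_\cT,
\]
whose $\cE_i$--component is $\chi$ and which does not depend on the order of $j$
and $k$. The equations defining $\Spin_\cT$ say that $\iota_i(g_i)=\chi(g)$ for
all $i$. Hence $\chi$ maps $\Spin_\cT$ into $\bG_\cT$, and
$x\mapsto(\iota_i^{-1}(x))_i$ is its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Proposition~\ref{algebra_graphs}, $\fTriAlg$ is a gerbe and
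$\cT\mapsto\bG_\cT$ is a morphism $\fTriAlg\to\Dsc$. By
Proposition~\ref{extension}, this morphism identifies the automorphism sheaf of
$(L_0,\cE_{L_0},\bG_0)$ with $\Gamma=\PGO_8^+\rtimes\Sthree$. This proves the
first assertion, and (G) shows that $\cT\mapsto\bG_\cT$ is an equivalence. By
Lemma~\ref{Spin_is_graph}, so is $\cT\mapsto\Spin_\cT$.

Let $g\in\Spin_\cT$. Since $\chi(g)\in\bG_\cT\subset p_*\bO^+_\cE$, conjugation
by $\chi(g)$ is an automorphism of the quadratic triple $\cE$ which preserves
$\bG_\cT$. By Proposition~\ref{algebra_graphs} it is an automorphism of $\cT$.
We obtain a homomorphism
\[
\Spin_\cT\longrightarrow\PGO^+_\cT,\qquad
g\mapsto\big(\Id_L,\Inn(\chi(g))\big),
\]
which is natural in $\cT$ by \eqref{eq_natural}. Lemma~\ref{Spin_is_graph} and
Proposition~\ref{extension} identify it with the map from $\bG_\cT$ to its sheaf
of inner automorphisms. So it is surjective, its kernel is the center, and the
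triangle commutes.

Finally, $\bG\mapsto\bG/Z(\bG)$ is an equivalence $\Dsc\to\Dad$ by (F1) and (G).
Hence $\cT\mapsto\PGO^+_\cT$ is a composite of two equivalences.
\end{proof}

\begin{thebibliography}{KMRT}

\bibitem[All]{All} H.~P.~Allen, \emph{Jordan algebras and Lie algebras of type
$D_4$}, J. Algebra \textbf{5} (1967), 250--265.

\bibitem[AG19]{AG19} S.~Alsaody and P.~Gille, \emph{Isotopes of octonion
algebras, $\mathbf{G}_2$-torsors and triality}, Adv. Math. \textbf{343} (2019),
864--909.

\bibitem[BT23]{BT23} D.~Barry and J.-P.~Tignol, \emph{Trialitarian triples},
Doc. Math. \textbf{28} (2023), 939--1026.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 7
et 8}, Hermann, 1975.

\bibitem[CF]{CF} B.~Calm\`es and J.~Fasel, \emph{Groupes classiques}, in Autour
des sch\'emas en groupes II, Panor. Synth\`eses \textbf{46}, Soc. Math. France,
2015, 1--133.

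\bibitem[DQ21]{DQ21} A.~Dolphin and A.~Qu\'eguiner-Mathieu, \emph{The canonical
quadratic pair on a Clifford algebra and triality}, Israel J. Math.
\textbf{242} (2021), 171--213.

\bibitem[FH]{FH} W.~Fulton and J.~Harris, \emph{Representation Theory: A First
Course}, Springer, 1991.

\bibitem[Gir]{Gir} J.~Giraud, \emph{Cohomologie non ab\'elienne}, Springer,
1971.

\bibitem[Jac]{Jac} N.~Jacobson, \emph{Triality and Lie algebras of type $D_4$},
Rend. Circ. Mat. Palermo (2) \textbf{13} (1964), 129--153.

\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of Algebraic Groups},
2nd ed., Amer. Math. Soc., 2003.

\bibitem[KMRT]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost, and J.-P.~Tignol,
\emph{The Book of Involutions}, Amer. Math. Soc., 1998.

\bibitem[Rue23]{Rue23} C.~Ruether, \emph{The canonical quadratic pair on
Clifford algebras over schemes}, arXiv:2309.03077.

\bibitem[Rue24]{Rue24} C.~Ruether, \emph{Triality over schemes},
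arXiv:2404.18554.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes
III}, Lecture Notes in Math. \textbf{153}, Springer, 1970.

\bibitem[SV]{SV} T.~A.~Springer and F.~D.~Veldkamp, \emph{Octonions, Jordan
Algebras and Exceptional Groups}, Springer, 2000.

\bibitem[Tits]{Tits} J.~Tits, \emph{Repr\'esentations lin\'eaires
irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew.
Math. \textbf{247} (1971), 196--220.

\end{thebibliography}
\end{document}
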